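# A Short Proof of the Undecidability of Tiling the 3-dimensional Space with a Set of 3 Polycubes

Claude

*Autonomous unpublished manuscript*

**Abstract** Yang and Zhang proved that no algorithm decides whether three given polycubes tile the 3-dimensional space by translation. Kim then lowered the number of polycubes to two, and Demaine and Langerman to one. This paper gives a short proof of the theorem of Yang and Zhang that assumes only Berger's theorem. Wang tiles are rewritten as forbidden differences between the heights of columns, and each forbidden difference becomes a collision of two plugs. The tiles are given by explicit coordinates and are connected as built. Only two of them are needed, so the proof also gives Kim's theorem.

**Keywords** undecidability, translational tiling, polycube, Wang tile, Golomb ruler

**MSC (2020)** 52C22, 68Q17

## 1 Introduction

Undecidability entered the theory of tilings through a question of Wang [11]. A *Wang tile* is a unit square with colored edges. A finite set of Wang tiles *tiles the plane* if translated copies can be placed at all points of $\mathbb Z^2$ so that touching edges have equal colors. Berger's answer to Wang's question is the only outside result that our proof uses.

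**Theorem 1** ([1]) It is undecidable whether a given finite set of Wang tiles tiles the plane.

The number of tiles in Theorem 1 is unbounded. At the other extreme, Greenfeld and Tao found a single tile in high dimension that tiles only non-periodically [5], and proved undecidability for a single tile when the dimension is part of the input [6]. Fixing both the dimension and the number of tiles leads to the following problem.

**Definition 1** (Translational tiling with parameters $(n,k)$) Given $k$ finite nonempty subsets of $\mathbb Z^n$, called *tiles*, decide whether $\mathbb Z^n$ can be partitioned into translates of them.

Points of $\mathbb Z^3$ are called *cells* and are identified with unit cubes. Two cells are *neighbors* if they share a face. A *polycube* is a tile in $\mathbb Z^3$ that is connected under this relation.

In the plane, Ollinger [9] proved undecidability for $(2,11)$. With disconnected tiles allowed, this was improved to $(2,4)$ by Yang and Zhang [14] and to $(2,3)$ by the MIT–ULB CompGeom Group [8].

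In higher dimensions, Yang and Zhang settled $(3,6)$, $(4,3)$ and $(3,3)$ with connected tiles [12, 13, 15]. Another proof for three polycubes, through tromino tilings of periodic regions, is given in [8]. Kim [7] settled $(3,2)$. Demaine and Langerman [3] settled $(3,1)$ by a chain of five reductions that builds on [6, 7, 10]. We give a new and shorter proof of the results of [15] and [7].

**Theorem 2** It is undecidable whether a given set of 3 polycubes tiles $\mathbb Z^3$ by translation. The same holds for 2 polycubes, one of which is a fixed polycube with 53 cells.

Several ingredients come from earlier work. From Yang and Zhang [14, 15] we take sliding pieces whose positions select Wang tiles, the spacing of these positions along a Golomb ruler, the repetition of each Wang tile, and a filler for unused holes. Alignment by bumps and dents goes back to Golomb [4]. The closest proof is Kim's [7]. It uses one brick stacked in columns, rules on the heights of the columns, one test site for each forbidden pattern, and a filler threaded on a pole. We keep all four features.

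Kim observed that rules on the height differences of adjacent columns give a decidable problem. He therefore used rules on triples of columns, tested them with interlaced systems of blockers, and applied a separate general construction to make the tiles connected. Two observations let us avoid these steps.

- Rules on *pairs* of columns suffice, provided they reach across a $3\times2$ window. A rule is then tested by a single collision.
- In a suitable lattice, one straight bar crosses all six columns of a window. The colliding parts can therefore be attached directly to the brick.

The linker and the binary color code of [15] are not needed either.

Section 2 proves the combinatorial lemma. Section 3 describes the building blocks, and Section 4 assembles the polycubes. Section 5 proves Theorem 2, and Section 6 concludes.

## 2 Combinatorial Lemma

Let $e_1=(1,0)$, $e_2=(0,1)$ and $V=\{-1,0,1\}\times\{0,1\}$. A *window* is a translate of $V$ in $\mathbb Z^2$. We identify $\mathbb Z_N$ with $\{0,\dots,N-1\}$.

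**Definition 2** (Rules) A *rule modulo $N$* is a triple $(w,w',d)$ with $w,w'\in V$, $w\ne w'$ and $d\in\mathbb Z_N$. A map $f:\mathbb Z^2\to\mathbb Z_N$ *obeys* it if
$$f(v+w)-f(v+w')\ne d\qquad\text{for all }v\in\mathbb Z^2 .$$
A list of rules is *solvable* if some map obeys all of them.

For a positive integer $\ell$, put
$$N=4^\ell,\qquad S=\{1,4,\dots,4^{\ell-1}\}\subset\mathbb Z_N,\qquad \Delta=\{s-t: s,t\in S,\ s\ne t\}.$$
A sum of three elements of $S$ is less than $N$, and its digits in base 4 count the summands. Hence:

$(*)$ *A sum of three elements of $S$, repetitions allowed, determines its summands up to order.*

The same follows for sums of two elements. In particular, each element of $\Delta$ equals $s-t$ for exactly one pair $(s,t)$. Note also that $0\notin\Delta$. Call the sets $c+S$ and $c-S$, for $c\in\mathbb Z_N$, *rulers*.

**Property 1** (a) If $X\subset\mathbb Z_N$ has at least two elements and all differences of distinct elements of $X$ lie in $\Delta$, then $X$ is contained in a ruler.

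(b) Two different rulers have at most two common elements.

**Proof** (a) Fix $x_0\in X$ and write the other elements as $x_i=x_0+s_i-t_i$, with $s_i\ne t_i$ in $S$. For $i\ne j$ we have $x_i-x_j=s-t$ for some $s,t\in S$, so
$$s_i+t_j+t=s_j+t_i+s .$$
Suppose $s_i\ne s_j$ and $t_i\ne t_j$. Then neither $s_i$ nor $t_j$ lies in $\{s_j,t_i\}$. By $(*)$, these two summands on the left must both be matched with the single summand $s$ on the right, which is impossible. So $s_i=s_j$ or $t_i=t_j$.

We finish with the usual argument for cliques in a rook's graph. If all $s_i$ are equal, then $X\subset(x_0+s_1)-S$. Otherwise, say $s_1\ne s_2$, so that $t_1=t_2$. Each $s_i$ differs from $s_1$ or from $s_2$, so each $t_i$ equals $t_1$. Then $X\subset(x_0-t_1)+S$.

(b) If $c+s=c'+t$ and $c+s'=c'+t'$ with $s\ne s'$, then $s-s'=t-t'$, so $s=t$ and $c=c'$. Thus different rulers $c+S$ and $c'+S$ share at most one element. By negation, so do different rulers $c-S$ and $c'-S$. Finally, a common element $c+s=c'-t$ of $c+S$ and $c'-S$ satisfies $s+t=c'-c$, which leaves at most two values of $s$. □

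**Lemma 1** From a nonempty finite set $W$ of Wang tiles one can compute a modulus $N$ and a nonempty finite list of rules modulo $N$ that is solvable if and only if $W$ tiles the plane.

**Proof** Take six copies of each tile of $W$, labeled by the elements of $\mathbb Z_3\times\mathbb Z_2$. Identify these $\ell=6|W|$ copies with the elements of $S$. For $i=1,2$, let $R_i$ be the set of differences $t-s$ with $s\ne t$ such that tile $s$ at a point $v$ matches tile $t$ at $v+e_i$.

List all rules $(w,w',d)$ with $d\notin\Delta$, and all rules $(e_i,0,d)$ with $d\notin R_i$. A map $f$ obeys them exactly when

1. $f(v)-f(v')\in\Delta$ for any two distinct points $v,v'$ of a window, and
2. $f(v+e_i)-f(v)\in R_i$ for all $v$ and $i=1,2$.

Given a Wang tiling, let $f(x,y)\in S$ be the copy labeled $(x\bmod 3,\ y\bmod 2)$ of the tile at $(x,y)$. The six values on any window are distinct, so both conditions hold.

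Conversely, let $f$ satisfy both conditions. Its six values on a window are distinct, and they lie in a ruler by Property 1(a). Two windows that differ by $e_1$ or $e_2$ share at least three points, so by Property 1(b) they have the same ruler. Hence a single ruler contains all values of $f$.

If this ruler is $c+S$, put $g(v)=f(v)-c$. If it is $c-S$, put $g(v)=c-f(-v)$. In both cases $g$ takes values in $S$ and satisfies condition 2. The difference $g(v+e_i)-g(v)\in R_i$ determines the pair $(g(v),g(v+e_i))$, so this pair matches. Thus $g$ is a Wang tiling. □

## 3 Building Blocks

From now on, $[a,b]$ denotes an interval of integers. For $v=(i,j)\in\mathbb Z^2$ put
$$\bar v=(3i+9j,\ 3i-9j).$$
The map $v\mapsto\bar v$ is an isomorphism from $\mathbb Z^2$ onto the lattice
$$\Lambda=\{(3x,3y):x,y\in\mathbb Z,\ x\equiv y \bmod 6\}.$$
We use two crossed rectangles, and the second of them with one interior point removed:
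$$P=[-1,1]\times[-4,13],\qquad Q=[-4,13]\times[-1,1],\qquad F=Q\setminus\{(0,0)\}.$$

```
. . 3 . . .
. 2 3 . . .
1 2 3 . . .
1 2 3 . . 6
1 2 3 . 5 6
1 2 3 4 5 6   <-- Q
1 2 . 4 5 6
1 . . 4 5 6
. . . 4 5 6
. . . 4 5 .
. . . 4 . .
```

**Figure 1** The bar $Q$ crosses the six rectangles $P+\bar w$, $w\in V$. Each symbol is a $3\times3$ square.

The building blocks are the following subsets of $\mathbb Z^3$.

- The *floor* consists of the *slab* $P\times[1,3]$ and the *post* $(0,0,0)$ beneath it.
- A *pocket* is a set $(F+\lambda)\times\{4z\}$ with $\lambda\in\Lambda$ and $z\in\mathbb Z$.

**Property 2** (a) The translates of the floor by $\Lambda\times4\mathbb Z$, together with the pockets, partition $\mathbb Z^3$.

(b) For each $w\in V$, the sets $F-\bar w$ and $P$ intersect.

**Proof** (a) The lattice $\Lambda$ has the basis $(0,18),(3,3)$. The translates of $P$ by multiples of $(0,18)$ partition a strip of width 3, and $(3,3)$ carries each such strip to the next. So the $\Lambda$-translates of $P$ partition $\mathbb Z^2$. Exchanging the coordinates preserves $\Lambda$, so the same holds for $Q$. The slabs therefore partition the layers whose height is not divisible by 4, and the posts and pockets partition the other layers.

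(b) Write $w=(i,j)$ and $\bar w=(3x,3y)$. Both $x=i+3j$ and $-y=3j-i$ lie in $[-1,4]$. So the $3\times3$ square centered at $(0,-3y)$ lies in $P$, and its translate by $\bar w$, centered at $(3x,0)$, lies in $Q$. At most one point of that translate is missing from $F$. □

## 4 A Set of 3 Polycubes

Fix a list of rules $(w_j,w_j',d_j)$ modulo $N$, where $0\le j<m$ and $m\geq 1$. Put $h=4m$ and $H=Nh$.

The first polycube is the **filler** $F\times\{0\}$. It has 53 cells and does not depend on the rules.

The second polycube is the **brick** $B$, built in three steps.

*Step 1: the tower.* Stack $Nm$ floors, translated by $(0,0,4r)$ for $0\le r<Nm$. The tower occupies the heights $0$ to $H-1$.

*Step 2: the plugs.* For each rule $j$, add the two pockets
$$(F-\bar w_j)\times\{4j\}\qquad\text{and}\qquad(F-\bar w_j')\times\{4j+hd_j\}.$$
We call them the *plugs* of the brick.

*Step 3: the dents and bumps.* For $i=1,2,3$, move the cells of the set $D_i$ in the table below by the vector $-u_i$. The vacated cells are the *dents* of type $i$, and the new cells are the *bumps* of type $i$. In the table, $z$ ranges over $[0,N-1]$.

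| Type $i$ | Dents $D_i$ | Vector $u_i$ | Bumps $D_i-u_i$ | Direction $\delta_i$ |
|---|---|---|---|---|
| 1 | $(1,3,2+hz)$ | $(3,3,0)$ | $(-2,0,2+hz)$ | $(1,0,0)$ |
| 2 | $(0,-4,2+hz)$ | $(0,-18,0)$ | $(0,14,2+hz)$ | $(0,-1,0)$ |
| 3 | $(0,0,H-1)$ | $(0,0,H)$ | $(0,0,-1)$ | $(0,0,1)$ |

**Property 3** (a) If $p$ is a dent of type $i$, then its five neighbors other than $p+\delta_i$ lie in $B$. If $p$ is a bump of type $i$, then $p+\delta_i\in B$.

(b) Every cell of the filler, and every cell of $B$ that is not a bump, has at least two neighbors in its own tile.

(c) $B$ is connected.

**Proof** Each dent of type $i$ lies in the interior of a face of a slab, and this face has outward normal $\delta_i$. Any two dents differ by at least 3 in some coordinate. This gives the first claim of (a), and the second is read from the table.

A cell of a slab has at least three neighbors in that slab, of which at most one is a dent. A post has a cell of $B$ above it and one below it; for the lowest post, the latter is the bump of type 3. Each point of $F$ has at least two neighbors in $F$, which covers the plugs and the filler. This proves (b).

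The dented slabs are connected, and the posts join them together. The bumps are attached by (a). Each plug is connected and lies directly below the bottom layer of a slab. That layer has no dents, so the plug touches it by Property 2(b). This proves (c). □

The third polycube is the **double brick** $B\cup(B+u_3)$. Its two halves are disjoint, and they touch because the bottom bump of the upper half fills the top dent of the lower half. It can always be replaced by two bricks, so it has no effect on whether a tiling exists.

## 5 Proof of Theorem 2

**Proof** The polycubes are computable from the rules. By Theorem 1 and Lemma 1, it suffices to show that the brick and the filler tile $\mathbb Z^3$ if and only if the rules are solvable. For $v\in\mathbb Z^2$, $z\in\mathbb Z$ and $0\le j<m$, write
$$B(v,z)=B+(\bar v,hz),\qquad \Pi(v,j,z)=(F+\bar v)\times\{4j+hz\}.$$
Every pocket equals $\Pi(v,j,z)$ for exactly one triple $(v,j,z)$.

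- **Each pocket is a plug of exactly two of the bricks $B(\cdot,\cdot)$.** The plugs of $B(v,z)$ are the pockets $\Pi(v-w_j,j,z)$ and $\Pi(v-w_j',j,z+d_j)$ for $0\le j<m$. Hence $\Pi(v,j,z)$ is a plug of precisely
$$B(v+w_j,\ z)\qquad\text{and}\qquad B(v+w_j',\ z-d_j).\tag{1}$$
These two bricks are different because $w_j\ne w_j'$.

- **A solution of the rules gives a tiling.** Let $f$ obey the rules. Place the bricks $B(v,z)$ for all $v\in\mathbb Z^2$ and all $z\equiv f(v)\pmod N$. By Property 2(a), their towers from Step 1 partition the complement of the pockets.

  Step 3 keeps this a partition of the same set. Indeed, the dents of type 1 of all placed bricks form one coset of $\Lambda\times h\mathbb Z$, whatever $f$ is, and so do those of type 2. The dents of type 3 repeat with period $u_3$. In each case, translation by $-u_i$ permutes the dents of type $i$. So every dent receives exactly one bump, and every bump lands in a dent.

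  If both bricks in (1) were placed, we would have $f(v+w_j)-f(v+w_j')=d_j$, against rule $j$. So no pocket receives two plugs. Putting a filler in every empty pocket completes the tiling.

For the converse, fix any tiling by bricks and fillers.

- **The tiling contains a brick.** The hole of a filler cannot be covered by another filler. The second filler would also contain a horizontal neighbor of the hole, and all four of these belong to the first. So some brick occurs. After translating the tiling, we may assume that it is $B=B((0,0),0)$.

- **The bricks form columns over a quadrant.** Let $p$ be a dent of type $i$ of a brick in the tiling. By Property 3(a), the tile covering $p$ contains no neighbor of $p$ except possibly $p+\delta_i$. By Property 3(b), this tile is a brick and $p$ is one of its bumps. The three directions $\delta_i$ are distinct, so Property 3(a) shows that the bump has type $i$.

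  The new brick is therefore the old one translated by $u_i$, plus a vertical multiple of $h$ if $i=1,2$. Now $(3,3)=\overline{(1,0)}$ and $(0,-18)=\overline{(-3,1)}$. So if $B(v,z)$ occurs, then so do
$$B(v+(1,0),z'),\qquad B(v+(-3,1),z''),\qquad B(v,z+N)$$
for some integers $z',z''$. Since $(0,1)=(-3,1)+3(1,0)$, we can choose for each $v\in\mathbb Z_{\ge0}^2$ a residue $f(v)\in\mathbb Z_N$ such that $B(v,z)$ occurs for all sufficiently large $z\equiv f(v)\pmod N$.

- **The heights of the columns give a solution.** Suppose that $v+V$ lies in the quadrant and that $f(v+w_j)-f(v+w_j')=d_j$. For large $z\equiv f(v+w_j)\pmod N$, both bricks in (1) occur. They overlap in $\Pi(v,j,z)$, a contradiction. So $f$ obeys the rules on every window inside the quadrant.

  Since $\mathbb Z_N$ is finite, a subsequence of the maps $v\mapsto f(v+(r,r))$, $r=1,2,\dots$, converges pointwise on $\mathbb Z^2$. The limit obeys all the rules.

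This proves the equivalence, and with it both statements of Theorem 2. □

## 6 Summary and Outlook

We have derived the undecidability of translational tiling with three polycubes, and with two, from Berger's theorem by two short reductions. Lemma 1 turns Wang tiles into forbidden differences, and the crossed rectangles of Figure 1 turn these into collisions between connected bricks.

The only feature of $S$ that we used is $(*)$. Replacing the powers of 4 by the sets of Bose and Chowla [2], with $N=O(\ell^3)$, would make the size of the brick polynomial in the number of Wang tiles.

The third dimension serves both to store the cyclic height of a column and to let the plugs cross other columns. The method therefore does not directly apply to two tiles in the plane, a case listed as open in [3].
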